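# FOUR COSINES GIVE A UNIFORM SET WITH FEW PROGRESSIONS OF LENGTH 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers proved that a subset of $\mathbb Z_N$ of density $\frac12+o(1)$ can have all its non-trivial Fourier coefficients of size $O(N^{-1/2}\log N)$ and yet contain at most a proportion $\frac1{16}-c$ of the progressions of length 4, for an absolute constant $c>0$. We give a short proof, in which the set is sampled from an explicit combination of four cosines. It works for every large $N$, prime or not, and allows any $c<2^{-14}$.

## 1. Introduction.

This note gives a simpler proof of the main theorem of Gowers's paper [5], which refuted a conjecture from [4]. We begin with the notation, and then say how the argument differs from earlier ones.

Write $\omega=\exp(2\pi i/N)$, let $\mathbb E$ denote an average, and identify a set with its characteristic function. For $f:\mathbb Z_N\to\mathbb C$ put
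$$\hat f(r)=\mathbb E_x f(x)\omega^{-rx},\qquad \Lambda(f)=\mathbb E_{x,d}\,f(x)f(x+d)f(x+2d)f(x+3d).$$
A set $A$ is *$\eta$-uniform* if $|\hat A(r)|\le\eta$ for all $r\ne0$. A random set of density $\frac12$ has $\Lambda(A)\approx\frac1{16}$. Theorem 6 of [5] provides absolute constants $c,C>0$ and, for all large $N$, a $CN^{-1/2}\log N$-uniform set of density $\frac12+o(1)$ with $\Lambda(A)\le\frac1{16}-c$.

Quadratic phases are the natural building blocks. They have small Fourier coefficients, but they can affect $\Lambda$, since every progression $(x,y,z,w)$ satisfies $x^2-3y^2+3z^2-w^2=0$. The difficulty, explained in [5], is that the coefficients of this identity come in opposite pairs. For a real function $\sum_a c_a\omega^{ax^2}$, the identity and its multiples contribute terms $|c_a|^2|c_{3a}|^2$ to $\Lambda$, and these are never negative.

Gowers obtains the minus sign from a separate source. He finds a sign pattern on a $4\times4\times4$ grid, projects it to $\mathbb Z$, and spreads it over intervals to get a function $F$ with $\Lambda(F)<0$. He then multiplies $F$ by $\omega^{x^2}+\omega^{-x^2}+\omega^{3x^2}+\omega^{-3x^2}$ and estimates the resulting incomplete Gauss sums. Wolf [9] found a smaller pattern, which gives $c\approx2.4\times10^{-7}$ (see [2]). Versteegen [8], who developed this product construction into a general method, takes for $F$ a pattern of period 5 restricted to an interval.

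We shall do without $F$. Adding $x-y-z+w=0$ to the identity above gives
$$(x^2+x)-(3y^2+y)+(3z^2-z)-(w^2-w)=0.$$
No two of these four quadratic polynomials are equal or opposite, so we can attach a minus sign to just one of the corresponding cosines. With $\theta=2\pi/N$, this suggests the function
$$P(x)=\frac12+\frac{\cos\theta(x^2+x)-\cos\theta(3x^2+x)+\cos\theta(3x^2-x)+\cos\theta(x^2-x)}{8}.\tag{1}$$
The point of the proof is that these polynomials satisfy no other identity that could contribute a positive term. One expansion then evaluates $\Lambda(P)$, using only complete Gauss sums. There is no pattern to find or transfer to $\mathbb Z_N$, no sum over an interval, and no separate estimate for configurations of three points.

Several ingredients are borrowed. The leading coefficients $\pm1,\pm3$, the expansion into phases and the final random sampling all come from [5]. Deng, Tidor and Zhao [2] study general functions of $(x/N,x^2/N)$, a class that includes $P$, although their examples come from colourings and are aimed at small densities. Prescribing a few Fourier coefficients and reversing one sign is a known device for linear phases: see Dong, Li and Zhao [3, Section 3]. What is added here is the choice of linear terms in (1), which makes that device work for progressions of length 4.

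## 2. Construction of the set.

Let $S$ consist of the zero polynomial and the eight polynomials $ax^2+bx$ with $a\in\{\pm1,\pm3\}$ and $b\in\{\pm1\}$. The function $P$ in (1) takes values in $[0,1]$, and writing each cosine in terms of exponentials gives
$$P(x)=\sum_{q\in S}\gamma(q)\,\omega^{q(x)},\tag{2}$$
where $\gamma(0)=\frac12$, and for the other eight polynomials $\gamma(ax^2+bx)$ is $-\frac1{16}$ if $ab=3$ and $\frac1{16}$ otherwise.

**Lemma 1.** *Let $q_j(x)=a_jx^2+b_jx$, for $j=0,1,2,3$, be elements of $S$, not all zero. Then $Q(x,d)=\sum_jq_j(x+jd)$ is the zero element of $\mathbb Z[x,d]$ in exactly the four cases*
$$(a_0,a_1,a_2,a_3)=\pm(1,-3,3,-1),\qquad(b_0,b_1,b_2,b_3)=\pm(1,-1,-1,1).$$
*In each of these cases $\prod_j\gamma(q_j)=-16^{-4}$.*

**Proof.** Comparing coefficients, we see that $Q=0$ if and only if
$$\sum a_j=\sum ja_j=\sum j^2a_j=0\qquad\text{and}\qquad\sum b_j=\sum jb_j=0.$$
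The first three equations say that $(a_0,a_1,a_2,a_3)=a_0(1,-3,3,-1)$. The $a_j$ are not all zero and $|a_1|\le3$, so $a_0=\pm1$. Hence no $q_j$ is zero, and every $b_j$ is $\pm1$. The last two equations now say that the signs of the $b_j$ split $\{0,1,2,3\}$ into two pairs with the same sum. These must be $\{0,3\}$ and $\{1,2\}$.

In each of the four cases $(a_jb_j)_{j=0}^3=\pm(1,3,-3,-1)$. Exactly one entry equals 3, so exactly one $\gamma(q_j)$ is negative. $\square$

All other quadruples will be handled by the classical estimate for Gauss sums, whose proof we recall.

**Lemma 2.** *Let $Q$ be an integer polynomial of degree 2 in $k$ variables with $Q(0)=0$, and let $m$ be a non-zero entry of its matrix $M$ of second derivatives. Then for every $N$,*
$$\bigl|\mathbb E_{z\in\mathbb Z_N^k}\,\omega^{Q(z)}\bigr|\le(|m|/N)^{1/2}.$$

**Proof.** Since $Q(z+h)-Q(z)=Q(h)+z\cdot Mh$, the square of the left-hand side equals $\mathbb E_h\,\omega^{Q(h)}\,\mathbb E_z\,\omega^{z\cdot Mh}$. This is at most the proportion of $h$ with $Mh\equiv0\pmod N$. Say $m=M_{ij}$. Once the coordinates of $h$ other than $h_j$ are fixed, the congruence $(Mh)_i\equiv0$ has at most $\gcd(m,N)\le|m|$ solutions $h_j$. So the proportion is at most $|m|/N$. $\square$

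**Corollary 3.** *Every Fourier coefficient of $P-\frac12$ has modulus at most $2N^{-1/2}$, and*
$$\Lambda(P)=\tfrac1{16}-2^{-14}+O(N^{-1/2}).$$

**Proof.** By (2), the $r$th Fourier coefficient of $P-\frac12$ is a sum of eight terms $\pm\frac1{16}\mathbb E_x\omega^{ax^2+(b-r)x}$. Lemma 2, with $m=2a$, bounds the total by $\frac12(6/N)^{1/2}$.

Substituting (2) into the definition of $\Lambda$ gives
$$\Lambda(P)=\sum_{q_0,q_1,q_2,q_3\in S}\gamma(q_0)\gamma(q_1)\gamma(q_2)\gamma(q_3)\;\mathbb E_{x,d}\,\omega^{Q(x,d)},$$
where $Q(x,d)=\sum_jq_j(x+jd)$. These finitely many polynomials $Q$ have no constant term and do not depend on $N$. If $Q$ has degree 2, the average is $O(N^{-1/2})$ by Lemma 2. If $Q$ has degree 1, the average is zero as soon as $N$ exceeds the moduli of its coefficients. By Lemma 1, the terms with $Q=0$ add up to $2^{-4}-4\cdot16^{-4}=\frac1{16}-2^{-14}$. $\square$

To pass from $P$ to a set we use the bounded differences inequality [6]. It states that if $X$ is a real function of $N$ independent random variables, and altering any one of them alters $X$ by at most $\delta$, then for $t>0$ the probability that $X$ differs from its mean by $t$ or more is at most $2\exp\bigl(-2t^2/(N\delta^2)\bigr)$.

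**Theorem 4.** *Let $N\ge5$ and put $\eta=(\log N/N)^{1/2}$. There is an $8\eta$-uniform set $A\subset\mathbb Z_N$, with density within $8\eta$ of $\frac12$, such that*
$$\mathbb E_{x,d}\,A(x)A(x+d)A(x+2d)A(x+3d)=\tfrac1{16}-2^{-14}+O(\eta).$$
*In particular, the left-hand side is at most $\frac1{16}-2^{-15}$ for all sufficiently large $N$.*

**Proof.** Put each $x$ into $A$ independently with probability $P(x)$. The mean of $\hat A(r)$ is $\hat P(r)$. The points $x,x+d,x+2d,x+3d$ are distinct unless $2d=0$ or $3d=0$, which happens for at most four values of $d$. So the mean of $\Lambda(A)$ is within $4/N$ of $\Lambda(P)$.

Consider the $2N+1$ real random variables $\Lambda(A)$, $\operatorname{Re}\hat A(r)$ and $\operatorname{Im}\hat A(r)$. Adding or removing one point alters each by at most $4/N$. (For $\Lambda(A)$, note that for each $j$ the point equals $x+jd$ for exactly $N$ pairs $(x,d)$.) Each variable therefore differs from its mean by $4\eta$ or more with probability at most $2N^{-2}$. Since $2(2N+1)<N^2$, there is a choice of $A$ for which all of them are within $4\eta$ of their means.

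For this $A$ we have $\Lambda(A)=\Lambda(P)+O(\eta)$ and $|\hat A(r)-\hat P(r)|\le6\eta$ for every $r$. As $\hat A(0)$ is the density of $A$ and $N^{-1/2}\le\eta$, all the assertions follow from Corollary 3. $\square$

**Remark.** The numerator in (1) equals $2\cos(\theta x)\cos(\theta x^2)+2\sin(\theta x)\sin(3\theta x^2)$, so its modulus is at most $2\sqrt2$. For $0<\alpha\le\frac12$ we may therefore replace the constant $\frac12$ in (1) by $\alpha$ and the denominator 8 by $2\sqrt2/\alpha$, and $P$ will still take values in $[0,1]$. The same proof then gives $O(\eta)$-uniform sets of density $\alpha+o(1)$ with $\Lambda(A)=\frac{255}{256}\alpha^4+o(1)$. At $\alpha=\frac12$ this improves $2^{-14}$ to $2^{-12}$.

The construction saves only a constant factor, so it does not answer the question of Ruzsa [1, Problem 3.2] with which [5] ends.

**Problem.** *Is it true that for every $K$ and all sufficiently small $\alpha$ there are $o(1)$-uniform sets of density $\alpha+o(1)$ with $\Lambda(A)\le\alpha^K$?*

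As far as we know this remains open. Shi and Dong [7], using the reduction to colourings in [2], have obtained every $K<5$.
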